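\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[]{A short proof of the B\'aez-Duarte criterion for the RH in the Hardy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noor's Hardy space form of the B\'aez-Duarte criterion for the Riemann hypothesis (RH) is proved from first principles, with the identity theorem taking the place of estimates for M\"obius sums. Noor's unconditional density theorem is then proved in a few lines without the Prime Number Theorem.
\end{abstract}

\maketitle

\section*{Introduction}
Nyman \cite{Nyman} and Beurling \cite{Beurling} turned the Riemann hypothesis into a problem of mean square approximation by dilates of the fractional part function, and B\'aez-Duarte \cite{BD} discovered that integer dilations suffice. Noor \cite{Noor} carried this criterion over to the Hardy space $H^2$ of the unit disk. Write $\mathcal N$ for the linear span of
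\[
h_k(z)=\frac{1}{1-z}\log\left(\frac{1+z+\ldots+z^{k-1}}{k}\right),\qquad k\geq2 .
\]

\begin{thm}\label{main}(See \cite[Thm. 6]{Noor})
The space $\mathcal N$ is contained in $H^2$, and its closure contains the constant $1$ if and only if the RH is true.
\end{thm}

In \cite{Noor} this is deduced from B\'aez-Duarte's theorem by way of a weighted Bergman space and a local Dirichlet space. The depth lies in the quoted theorem. Its proofs by B\'aez-Duarte \cite{BD}, Burnol \cite{Burnol} and Bagchi \cite{Bagchi} all quote in turn a conditional estimate for the sums $\sum_{k\le N}\mu(k)k^{-s}$ in the critical strip, uniform in $N$ and $\im s$ (see \cite[Lemme 2]{BS}). Behind that estimate stand Perron's formula and Littlewood's bound for $1/\zeta$, and behind the latter the Borel-Carath\'eodory and three circles theorems. Burnol also uses the Phragm\'en-Lindel\"of principle, and Bagchi the Hadamard product.

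The proof given here assumes none of these results. We keep B\'aez-Duarte's approximation of $1$ by $\zeta(s)/\zeta(s+w)$, and his way of letting $w\to0$ by means of the functional equation. What changes is the hard step, which is to show that the approximants lie in the closed span. For $\re w>1$ this is obvious from absolute convergence. The approximants depend holomorphically on $w$, so \emph{the identity theorem keeps them in the closed span as $w$ decreases}. No M\"obius sum is ever considered outside the region of absolute convergence. In exchange, the argument gives no rate of approximation.

Section 1 recalls the textbook facts that are used, and Section 2 proves Theorem \ref{main}. Section 3 adds the equivalent statements about density and cyclic vectors (see Theorem \ref{extension}). Section 4 treats the central unconditional result of \cite{Noor}, that $(I-S)\mathcal N$ is dense in $H^2$, where $S$ is the shift (see Theorem \ref{density}). The original proof needs the Prime Number Theorem and a bound for the divisor function, as does Xue's proof of a variant \cite[Thm. 1.1]{Xue}. The only arithmetic in ours is the existence of least common multiples. Section 5 recovers the consequence for $\mathcal N^\perp$ (see Theorem \ref{perp}).

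\section{Background}
\subsection{Two Hilbert spaces}
The space $H^2$ consists of the power series $f(z)=\sum_{n\ge0}a_nz^n$ with $\norm f^2=\sum|a_n|^2<\infty$. By the Cauchy-Schwarz inequality
\begin{equation}\label{pointwise}
|f(z)|\le \norm f(1-|z|^2)^{-1/2},\qquad |z|<1 .
\end{equation}
The shift is $Sf(z)=zf(z)$. Let $E$ be the closed subspace of $L^2([1,\infty),x^{-2}dx)$ formed by the functions that are constant on each interval $[n,n+1)$. It contains the indicator $\chi_n$ of $[n,\infty)$ for $n\geq1$, and the functions
\[
r_k(x)=\lfloor x\rfloor-k\lfloor x/k\rfloor,\qquad k\ge2,
\]
which satisfy $0\le r_k\le k-1$. The symbol $[k|n]$ is $1$ when $k$ divides $n$, and $0$ otherwise.

\subsection{The Mellin transform}
For bounded $\varphi\in E$ the function
\[
M\varphi(s)=\int_1^\infty\varphi(x)x^{-s-1}dx
\]
is holomorphic in $\re s>0$. Let $L^2_\sigma$ be the $L^2$ space of the line $s=\sigma+it$ with measure $dt/2\pi$, and let $\norm{\cdot}_\sigma$ be its norm. Plancherel's theorem in the variable $\log x$ gives
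\begin{equation}\label{plancherel}
\norm{M\varphi}_\sigma^2=\int_1^\infty|\varphi(x)|^2x^{-2\sigma-1}dx\ \ge\ \norm{\varphi}_E^2,\qquad 0<\sigma\le\tfrac12 .
\end{equation}
We have $M\chi_n(s)=n^{-s}/s$ and $\lfloor x/k\rfloor=\sum_{j\ge1}\chi_{jk}(x)$. Hence
\begin{equation}\label{mellin}
M1(s)=\frac1s,\qquad Mr_k(s)=(1-k^{1-s})\frac{\zeta(s)}{s},
\end{equation}
first for $\re s>1$ and then for $\re s>0$ by analytic continuation.

\subsection{The zeta function}
Three unconditional facts are needed (see \cite[Chapters 1, 2 and \S4.12]{Titchmarsh}). First, for $\re s>1$ the Euler product gives
\begin{equation}\label{euler}
\frac1{\zeta(s)}=\sum_{k=1}^\infty\frac{\mu(k)}{k^s}\qquad\text{and}\qquad|\log\zeta(s)|\le\log\zeta(\re s),
\end{equation}
where $\mu$ is the M\"obius function. Second, $\zeta(s)=\frac{s}{s-1}-s\int_1^\infty(x-\lfloor x\rfloor)x^{-s-1}dx$ for $\re s>0$, so that
\begin{equation}\label{trivial}
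|\zeta(s)|\le3|s|,\qquad \re s\ge\tfrac12,\quad|\im s|\ge1 .
\end{equation}
Third, there is an absolute constant $C$ such that
\begin{equation}\label{functional}
|\zeta(s)|\le C|s|^{1/4}|\zeta(s+2\epsilon)|,\qquad \re s=\tfrac12-\epsilon,\quad0<\epsilon\le\tfrac14 .
\end{equation}
Indeed $s+2\epsilon=1-\bar s$ on this line, so the functional equation gives
\[
|\zeta(s)|=\pi^{-\epsilon}\left|\frac{\Gamma(s/2+\epsilon)}{\Gamma(s/2)}\right||\zeta(s+2\epsilon)|,
\]
and the gamma quotient is $O(|s|^\epsilon)$, uniformly in $\epsilon$, by Stirling's formula. The functional equation also shows that the RH is equivalent to the absence of zeros in $\re s>1/2$.

\section{The criterion in $H^2$}
We first move Theorem \ref{main} from $H^2$ to $E$. Up to sign, the operator below is the inverse of the one in \cite{Noor}. Here it is obtained by comparing two Gram matrices.

\begin{lem}\label{unitary}
Every $h_k$ lies in $H^2$, and there is a unitary operator $U:H^2\to E$ with $U1=1$ and $Uh_k=-r_k$ for all $k\ge2$.
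\end{lem}
\begin{proof}
Let $p_n=1+z+\ldots+z^{n-1}$. The families $(p_n)_{n\ge1}$ and $(n\chi_n)_{n\ge1}$ are complete in $H^2$ and $E$ respectively, and
\[
\langle p_m,p_n\rangle=\min(m,n)=\langle m\chi_m,n\chi_n\rangle_E .
\]
So $Up_n=n\chi_n$ defines a unitary operator, and $U1=1$. If $f=\sum a_nz^n\in H^2$, then
\[
Uf(n)-Uf(n-1)=n(a_{n-1}-a_n),\qquad n\ge1,
\]
where $Uf(0)$ is read as $0$. This is clear for $f=p_m$, and it follows for all $f$ by linearity and continuity. Now take $f=-U^{-1}r_k$. Since $r_k(n)-r_k(n-1)=1-k[k|n]$, we get
\[
(1-z)f(z)=a_0+\sum_{n\ge1}\frac{1-k[k|n]}{n}z^n=a_0+\log\frac{1-z^k}{1-z}.
\]
As $z\to1^-$ the left side tends to $0$ by \eqref{pointwise}. Hence $a_0=-\log k$ and $f=h_k$.
\end{proof}

The next lemma is Littlewood's (see \cite[\S14.2]{Titchmarsh}). We derive it from Vitali's theorem: a uniformly bounded sequence of holomorphic functions on a domain, which converges pointwise on a nonempty open subset, converges locally uniformly on the whole domain. The idea of studying $\log|\zeta|/\log|t|$ by compactness appears in Tao's notes \cite{Tao}.

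\begin{lem}\label{growth}
Assume the RH, and let $K$ be a compact subset of $\re z>1/2$. Then $|\zeta(z+it)|=|t|^{o(1)}$ as $t\to\pm\infty$, uniformly for $z\in K$.
\end{lem}
\begin{proof}
Choose $A>2$ so that $K$ lies in $R=\{1/2<\re z<A,\ |\im z|<A\}$. By the RH, $\log\zeta$ continues holomorphically from $\re s>1$ to each of the quadrants $\re s>1/2$, $\pm\im s>0$. For $|t|>A+1$ define
\[
F_t(z)=\exp\left(\frac{\log\zeta(z+it)}{\log|t|}\right),\qquad z\in R .
\]
By \eqref{trivial} we have $|F_t|\le(9|t|)^{1/\log|t|}\le9e$, and by \eqref{euler} we have $F_t(z)\to1$ when $\re z>1$. Vitali's theorem, applied along any sequence with $|t|\to\infty$, shows that $F_t\to1$ uniformly on $K$. Thus $\log|F_t|\to0$ uniformly on $K$, which is the assertion.
\end{proof}

We come to the main step. Under the RH the function $1/\zeta$ is holomorphic in $\re s>1/2$, and we consider
\[
G_w(s)=\frac{\zeta(s)}{s}\left(\frac1{\zeta(s+w)}-\frac1{\zeta(1+w)}\right).
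\]

\begin{lem}\label{continuation}
Assume the RH. Let $0<\epsilon\le1/4$ and $\sigma=1/2-\epsilon$. If $\re w>\epsilon$, then $G_w$ belongs to the closed linear span of $\{Mr_k:k\ge2\}$ in $L^2_\sigma$.
\end{lem}
\begin{proof}
Let $s=\sigma+it$, and let $w$ range over a compact subset of $\re w>\epsilon$. Lemma \ref{growth} shows that $|\zeta(s+2\epsilon)|$ and $|\zeta(s+w)|^{-1}$ are $|t|^{o(1)}$ as $t\to\pm\infty$, uniformly in $w$. For bounded $t$ both are bounded, by continuity. So \eqref{functional} gives
\[
G_w(s)=O(|s|^{-2/3})
\]
uniformly in $w$, and this majorant lies in $L^2_\sigma$. Since $G_w(s)$ is holomorphic in $w$ for each $s$, it follows that $w\mapsto\langle G_w,g\rangle_\sigma$ is holomorphic in $\re w>\epsilon$ for every $g\in L^2_\sigma$.

Suppose now that $g$ is orthogonal to all the $Mr_k$. For $\re w>1$, formulas \eqref{mellin} and \eqref{euler} give
\[
G_w=-\sum_{k=2}^\infty\frac{\mu(k)}{k^{1+w}}Mr_k
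\]
pointwise on the line. The series also converges in $L^2_\sigma$, because $\norm{Mr_k}_\sigma\le k/\sqrt{2\sigma}$ by \eqref{plancherel}. Hence $\langle G_w,g\rangle_\sigma=0$ for $\re w>1$, and by the identity theorem for all $\re w>\epsilon$. As this holds for every such $g$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the distance in $E$ from $1$ to $\mathrm{span}\{r_k:k\ge2\}$. By Lemma \ref{unitary} we must show that $d=0$ if and only if the RH holds.

Suppose that $\zeta(\rho)=0$ with $\re\rho>1/2$. The functional $\varphi\mapsto\int_1^\infty\varphi(x)x^{-\rho-1}dx$ is bounded on $E$ by the Cauchy-Schwarz inequality. By \eqref{mellin} it vanishes at every $r_k$ and takes the value $1/\rho$ at $1$. Hence $d>0$.

Conversely assume the RH, and let $\sigma=1/2-\epsilon$ with $0<\epsilon\le1/4$. By \eqref{plancherel} we have $d\le\norm{1/s-M\varphi}_\sigma$ for every $\varphi$ in the span of the $r_k$. Lemma \ref{continuation} with $w=2\epsilon$ therefore gives
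\[
d\le\norm{\frac1s-G_{2\epsilon}}_\sigma\le\norm{\frac1s\left(1-\frac{\zeta(s)}{\zeta(s+2\epsilon)}\right)}_\sigma+\frac1{\zeta(1+2\epsilon)}\norm{\frac{\zeta(s)}s}_\sigma .
\]
Let $\epsilon\to0$. In the first term on the right, the function inside the norm tends to $0$ for every $t$ with $\zeta(1/2+it)\ne0$, and it is $O((1+|t|)^{-3/4})$ uniformly in $\epsilon$ by \eqref{functional}. So this term tends to $0$ by dominated convergence. In the second term $\zeta(1+2\epsilon)\to\infty$, while the norm stays bounded, since \eqref{mellin} and \eqref{plancherel} give
\[
(\sqrt2-1)\norm{\zeta(s)/s}_\sigma\le\norm{Mr_2}_\sigma\le\sqrt2 .
\]
Therefore $d=0$.
\end{proof}

\section{Cyclic vectors and the density of $\mathcal N$}
For completeness we include the extended form of the criterion. The argument in this section is that of \cite{Bagchi} and \cite{Noor}. For $n\geq1$ define a bounded operator on $H^2$ by
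\[
W_nf(z)=(1+z+\ldots+z^{n-1})f(z^n),
\]
and call $f$ \emph{cyclic} when the vectors $W_nf$ span a dense subspace.

\begin{thm}\label{extension}(See \cite[Thm. 8]{Noor}) Each of these assertions implies the other two:
\begin{enumerate}
\item the RH is true,
\item the closure of $\mathcal N$ contains a cyclic vector,
\item $\mathcal N$ is dense in $H^2$.
\end{enumerate}
\end{thm}
\begin{proof}
The constant $1$ is cyclic because $W_n1=p_n$. So Theorem \ref{main} gives $(3)\Rightarrow(1)\Rightarrow(2)$. From
\begin{equation}\label{hk}
(1-z)h_k(z)=\log(1-z^k)-\log(1-z)-\log k
\end{equation}
we read off $W_nh_k=h_{nk}-h_n$, where $h_1=0$. Thus the closure of $\mathcal N$ is invariant under every $W_n$, which gives $(2)\Rightarrow(3)$.
\end{proof}

\section{The density of $(I-S)\mathcal N$ in $H^2$}
The results of this section and the next make no use of the zeta function.

\begin{thm}\label{density}(See \cite[Thms. 9 and 10]{Noor})
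The space $(I-S)\mathcal N$ is dense in $H^2$. Consequently $\mathcal N$ is dense in $H^2$ for the compact-open topology.
\end{thm}

In \cite{Noor} the last two terms of \eqref{hk} are summed against $\mu(k)/k$, and this is where the Prime Number Theorem enters. Once we pair with an orthogonal vector, they are removed simply by letting $k\to\infty$. What remains is a classical uniqueness problem for absolutely convergent series, due to Haar (see \cite[Part I]{PS}), which a sieve solves.

\begin{proof}
Let $f=\sum a_nz^n\in H^2$ be orthogonal to $(I-S)\mathcal N$, and put $A_k=\sum_{j\ge1}a_{jk}/j$. By \eqref{hk} the orthogonality says that
\[
A_k=A_1-a_0\log k,\qquad k\ge1 .
\]
But $|A_k|^2\le\frac{\pi^2}6\sum_{n\ge k}|a_n|^2\to0$. Hence $a_0=0$ and every $A_k$ is zero.

The sequence $b_n=a_n/n$, $n\geq1$, is absolutely summable, and $\sum_nb_n[k|n]=A_k/k=0$ for all $k\ge1$. Since $[k|n][l|n]=[\mathrm{lcm}(k,l)|n]$, expanding the product shows that
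\[
\sum_{n\ge1}b_n\,[m|n]\prod_{m<k\le N}\bigl(1-[k|n]\bigr)=0,\qquad 1\le m<N .
\]
The coefficient of $b_n$ is always $0$ or $1$, and for $n\le N$ it is $1$ exactly when $n=m$. Thus $|b_m|\le\sum_{n>N}|b_n|$, and letting $N\to\infty$ gives $b_m=0$. So $f=0$.

For the second assertion let $g\in H^2$, and choose $g_n\in\mathcal N$ with $(1-z)g_n\to(1-z)g$ in $H^2$. By \eqref{pointwise}, $g_n\to g$ uniformly on compact subsets of the disk.
\end{proof}

\section{The orthogonal complement of $\mathcal N$}
The local Dirichlet space $\mathcal D_{\delta_1}$ consists exactly of the functions $a+(z-1)g$ with $a\in\mathbb C$ and $g\in H^2$ (see \cite[Thm. 7.2.1]{Primer}). In particular it contains every function holomorphic near the closed unit disk.

\begin{thm}\label{perp}(See \cite[Thm. 12]{Noor})
The only element of $\mathcal D_{\delta_1}$ orthogonal to $\mathcal N$ is $0$.
\end{thm}

The original proof passes through de Branges-Rovnyak spaces. We use instead the observation of Calderaro, Manzur, Noor and Santos \cite{CMNS} that $\mathcal D_{\delta_1}$ is the range of $I-S^*$.

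\begin{proof}
Let $f=a+(z-1)g$ be orthogonal to $\mathcal N$, and put $q=a+zg$. Then $f=(I-S^*)q$, so $q$ is orthogonal to $(I-S)\mathcal N$. Theorem \ref{density} gives $q=0$, and hence $f=0$.
\end{proof}

\end{document}
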